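\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\As}{\mathfrak A}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A rigid $KK$-like picture for $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manuilov described the group $E(A,B)$ by homotopy classes of pairs of maps on $A$ that have the same deficiency from being homomorphisms. We prove, for all separable $A$ and all separable stable $B$, that one map in the pair can be fixed once and for all, independently of the asymptotic parameter, and that homotopy can then be replaced by unitary equivalence, with no stabilization. A similar classification of maps into the corona algebra of $B$ gives the odd group without any asymptotic parameter. In general the fixed map can be neither $B$-valued nor an asymptotic homomorphism; for contractible $A$, the latter is possible for all $B$ exactly when $A$ has the lifting property. If homotopy is kept then a fixed $B$-valued map suffices. We also find all full surjections onto $A$.
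\end{abstract}

\maketitle

\section*{Introduction}

For separable $C^*$-algebras $A$ and $B$, with $B$ stable, an element of $KK(A,B)$ is a homotopy class of pairs of $*$-homomorphisms from $A$ to the multiplier algebra $MB$ that agree modulo $B$ \cite{Cuntz}. This picture has a rigid form. One of the two homomorphisms can be taken to be a fixed absorbing one \cite{Th-abs}, and homotopy can be replaced by asymptotic conjugation by unitaries from $1+B$. With an auxiliary direct summand, the latter fact is the stable uniqueness theorem of Dadarlat--Eilers and Lin \cite{DE}, \cite{Lin}. The summand was recently removed by Szab\'o \cite{Szabo}.

For the $E$-theory of Connes and Higson \cite{CH}, a picture of the first kind was found by Manuilov \cite{M}. His cycles are pairs of families $\varphi_t,\psi_t:A\to MB$, $t\in\mathbb R_+=[0,\infty)$, that agree modulo $B$. They need not be additive or multiplicative, even asymptotically, but they must fail to be so in the same way. The main theorem of \cite{M} identifies $E(A,B)$ with the group of homotopy classes of such pairs.

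Our aim is to put this picture into rigid form, with no further assumptions on $A$ and $B$. We construct one continuous map $\theta:A\to MB$, independent of $t$, with the following properties (Theorem \ref{main}).
\begin{itemize}
\item Every element of $E(A,B)$ is the class of a cycle $(\varphi,\theta)$.
\item Two cycles $(\varphi,\theta)$ and $(\psi,\theta)$ have the same class if and only if there is a norm-continuous path of unitaries $u_t\in1+B$ with
$$
\lim_{t\to\infty}\|u_t\varphi_t(a)u_t^*-\psi_t(a)\|=0,\qquad \lim_{t\to\infty}\|k(u_t-1)\|=0
$$
for all $a\in A$ and all $k$ in the ideal of $C^*(\theta(A))$ generated by the elements $\theta(a+b)-\theta(a)-\theta(b)$ and $\theta(ab)-\theta(a)\theta(b)$.
\end{itemize}
Thus $E(A,B)$ is described with no suspension, no homotopy and no auxiliary summands. The same proof shows that maps $A\to MB/B$ with a suitably prescribed deficiency are classified up to unitary equivalence by $E(SA,B)$. In this version the asymptotic parameter disappears as well.

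One would like $\theta$ to be a homomorphism, or else to take values in $B$. We show that both are impossible in general, even if $\theta$ may depend on $t$ (Section \ref{limits}). For contractible $A$, an asymptotic homomorphism can serve as $\theta$ for every $B$ precisely when $A$ has the lifting property. On the other hand, if we keep homotopy then $E(A,B)$ is described by single $B$-valued families with a prescribed deficiency (Theorem \ref{compact}). Finally, it is shown in \cite{M} that two particular surjections $C\to A$ are full, i.e.\ that $E(A,B)$ is computed by pairs of asymptotic homomorphisms on $C$ that agree on the kernel. We prove that a surjection is full if and only if $[[C,C\otimes\mathbb K]]=0$.

Apart from \cite{M}, the closest earlier work is that of Thomsen \cite{Th-E}, who replaced homotopy by stronger relations for asymptotic homomorphisms defined on a suspension. We use the descriptions of $E$-theory as $KK$-theory with non-separable coefficients from \cite{Th-E} and \cite{MT}, the folding construction from \cite{MT}, and the theorem of Dadarlat and Eilers. These produce representations of $A$ over auxiliary coefficient algebras, which vary with the class. The main new point is that one non-multiplicative map $\theta$ contains all these representations at once. The theorems of \cite{M} and \cite{Szabo} are not used in the proofs.

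\section{Cycles and their classes}

Throughout, $A\ne0$ and $B$ are separable and $B$ is stable. We fix isometries $v_1,v_2,\ldots\in MB$ with $\sum v_nv_n^*=1$ strictly. We write $\widetilde A$ for $A$ with a new unit adjoined, $\mathbb K$ for the compact operators, $IB=C([0,1];B)$, and
$$
\As B=C_b(\mathbb R_+;B)/C_0(\mathbb R_+;B).
$$
Asymptotic homomorphisms to $B$ are viewed as $*$-homomorphisms to $\As B$, and $[[A,B]]$ is the monoid of their homotopy classes. We abbreviate ``completely positive contractive'' to cpc.

A \emph{map} on $A$ is always assumed to be continuous, $\mathbb C$-homogeneous and involutive, but not necessarily additive or multiplicative. Every surjective $*$-homomorphism has a section $s$ of this kind with $\|s(a)\|\le\|a\|$. Indeed, take a homogeneous Bartle--Graves section \cite{Michael}, average it with $a\mapsto s(a^*)^*$, and then, for $a\neq0$, replace $s(a)$ by $\|a\|\,s(a)\max(\|a\|,|s(a)|)^{-1}$.

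Let $B_X=C_0(X;B)$ and $N=M(B_X)/B_X$. We treat two cases simultaneously:
\begin{itemize}
\item the \emph{asymptotic case}, where $X=\mathbb R_+$ and $R=\As B$;
\item the \emph{corona case}, where $X$ is a point and $R=N=MB/B$.
\end{itemize}
Here $M(B_X)$ consists of the bounded strictly continuous functions $X\to MB$, and $MB$ is mapped to $N$ by constant functions. In both cases $R$ is an ideal in $N$. Every separable subset of $R$ has a \emph{local unit}, i.e.\ a positive contraction in $R$ that acts on it as the identity. In the asymptotic case it is given by a sufficiently fast continuous approximate unit of $B$.

The \emph{defects} $M_\psi(a,b)$ of a map $\psi:A\to N$ are the elements $\psi(a+b)-\psi(a)-\psi(b)$ and $\psi(ab)-\psi(a)\psi(b)$. Let $K_\psi$ be the ideal that they generate in $C^*(\psi(A))$, and set
$$
R_\psi=\{x\in R:K_\psi x=xK_\psi=0\}.
$$
This is a hereditary $C^*$-subalgebra of $R$, and multiplication by $\psi(a)$ defines a $*$-homomorphism $A\to M(R_\psi)$.

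\begin{defn}[cf.\ \cite{M}]
A pair of maps $\varphi,\psi:A\to N$ is a \emph{cycle} if, for all $a,b,c\in A$ and for both types of defects,
\begin{itemize}
\item[(c1)] $\varphi(a)-\psi(a)\in R$;
\item[(c2)] $M_\varphi(a,b)=M_\psi(a,b)$ and $M_\varphi(a,b)\varphi(c)=M_\psi(a,b)\psi(c)$.
\end{itemize}
The set of all $\varphi$ such that $(\varphi,\psi)$ is a cycle is denoted by $\mathcal P(\psi)$.
\end{defn}

\begin{defn}
A $C^*$-subalgebra $D\subset R$ is a \emph{carrier} of a pair $(\varphi,\psi)$ if it contains $(\varphi-\psi)(A)$ and if multiplication by $\varphi(a)$ and by $\psi(a)$ defines two $*$-homomorphisms $A\to M(D)$.
\end{defn}

\begin{lem}\label{carrier}
A pair $(\varphi,\psi)$ is a cycle if and only if it has a carrier. In this case $K_\varphi=K_\psi$, the algebra $R_\varphi=R_\psi$ is the largest carrier, and each of its separable subsets lies in a separable carrier.
\end{lem}
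\begin{proof}
Put $\delta=\varphi-\psi$. If $D$ is a carrier then $M_\varphi(a,b)-M_\psi(a,b)$ lies in $D$ and annihilates $D$, so it is zero. As $M_\psi(a,b)\delta(c)=0$, we get (c2). Also $K_\psi D=0$, so $D\subset R_\psi$.

Conversely, (c2) gives $\psi(a)\delta(b)=\delta(ab)-\delta(a)\varphi(b)$. Hence the closed span of $\delta(A)N$ is invariant under $\psi(A)$, and by (c2) the defects annihilate it. Thus $K_\psi\delta(A)=0$ and, taking adjoints, $\delta(A)\subset R_\psi$. So $\varphi$ and $\psi$ act on $K_\psi$ in the same way. Since they have the same defects, $K_\varphi=K_\psi$. Now any $\psi(A)$-invariant $C^*$-subalgebra of $R_\psi$ containing $\delta(A)$ is a carrier.
\end{proof}

The smallest carrier is the ideal generated by $\delta(A)$ in $C^*(\varphi(A),\psi(A))$. So, in the asymptotic case, cycles are exactly the asymptotic $KK$-cycles of \cite{M}, taken modulo $C_0(\mathbb R_+;B)$. As in \cite{M}, a homotopy is a cycle over $IB$, and maps with values in $\As B$ are called \emph{compact}.

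Let $KK(A,R)$ be the direct limit of $KK(A,D)$ over separable $C^*$-subalgebras $D\subset R$. It equals $[qA,R\otimes\mathbb K]$, where $qA$ is the kernel of the fold map $A*A\to A$ \cite{Cuntz}. A cycle is a quasihomomorphism from $A$ to any of its carriers, and the associated $*$-homomorphism $qA\to R$ does not depend on the carrier. We denote its class by $\langle\varphi,\psi\rangle\in KK(A,R)$. The usual rules for quasihomomorphisms give
\begin{equation}\label{rules}
\langle\varphi,\psi\rangle+\langle\psi,\theta\rangle=\langle\varphi,\theta\rangle,\qquad \langle u\varphi u^*,\theta\rangle=\langle\varphi,\theta\rangle
\end{equation}
for $\varphi,\psi\in\mathcal P(\theta)$ and for $u$ in the group $U_\theta$ of unitaries in $1+R_\theta$.

For separable $D\subset\As B$, the inclusion is an asymptotic homomorphism from $D$ to $B$. Composing with it, we get maps $KK(A,D)\to E(A,D)\to E(A,B)$, and hence a natural map
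$$
\kappa:KK(A,\As B)\to E(A,B).
$$
Recall that a separable $C^*$-algebra $C$ is \emph{homotopy symmetric} if $[[C,C\otimes\mathbb K]]$ is a group. By the theorem of Dadarlat and Loring \cite[Theorem 4.3]{DL}, the natural map $[[C,B]]\to E(C,B)$ is then bijective for all separable stable $B$.

\begin{prop}[\cite{Th-E}, \cite{MT}]\label{known}
The map $\kappa$ is an isomorphism, and $KK(A,MB/B)\cong E(SA,B)$.
\end{prop}
\begin{proof}
The main theorem of \cite{MT} states that $KK(SA,MB/B)\cong E(A,B)$. Applying it to $SA$ and using Bott periodicity gives the second assertion. We include a proof of the first, since we need this particular map.

The algebra $qA$ is $KK$-equivalent to $A$, so it suffices to consider $\kappa$ for $qA$. Every element of $KK(qA,\As B)$ is the class of a $*$-homomorphism $qA\to\As B\otimes\mathbb K$ \cite{Cuntz}. Composing with $x\otimes e_{mn}\mapsto v_mxv_n^*$, we may assume that it is the class of some $f:qA\to\As B$. The flip of $qA$ is an additive inverse of the identity, so $qA$ is homotopy symmetric and $[[qA,B]]=E(qA,B)$ (see also \cite{Shulman}). Hence $\kappa$ is surjective, and if $\kappa[f]=0$ then $f$ is null-homotopic as an asymptotic homomorphism.

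The functor $Z\mapsto KK(qA,\As(Z\otimes B))$ is split exact, being a composition of split exact functors. It is stable, because conjugation by the multiplier isometry $1\otimes v_1$ induces the identity. By Higson's theorem \cite[Theorem 3.2.2]{Higson}, such a functor is homotopy invariant. Taking $Z=C[0,1]$, we get $[f]=0$.
\end{proof}

In the asymptotic case we identify $\langle\varphi,\psi\rangle$ with its image in $E(A,B)$. By naturality, homotopic cycles have the same class.

\section{Folding}

The following version of the folding construction of \cite[Section 3]{MT} turns asymptotic relations in $N$ into exact ones.

\begin{lem}\label{fold}
Let $Z\subset N$ be a separable unital $C^*$-subalgebra, and let $f:\mathbb R_+\to Z\cap R$ be bounded and continuous. Then the inclusion of $Z$ extends to a $*$-homomorphism $\Lambda$ from $C^*(Z,f)\subset\As Z$ to $N$ with $\Lambda(f)\in R$.
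\end{lem}
\begin{proof}
We may assume that $Z$ contains a local unit $z\in R$ for $f(\mathbb R_+)$. Lift $f$ to a bounded continuous path in $M(B_X)$, and choose $\tau_n\to\infty$ such that the values $y_n$ of this path at $\tau_n$ satisfy $\|y_{n+1}-y_n\|\to0$. Let $F\subset\ell^\infty(M(B_X))$ be generated by $(y_n)$ and by the constant sequences with values in the preimage $Z'$ of $Z$. Then $F$ is separable, and $\|w_{n+1}-w_n\|\to0$ for all $w\in F$. Let $F_0\subset F$ be a countable dense set containing a dense subset of $Z'$.

Take an approximate unit $(e_n)_{n\ge1}$ of $B_X$, quasicentral in $Z'$, with $e_{n+1}e_n=e_n$. Put $e_0=0$ and $g_n=(e_n-e_{n-1})^{1/2}$. Passing to a subsequence of $(e_n)$, we can arrange that, for $w\in F_0$,
\begin{equation}\label{qc}
\sum_n\|[g_n,w_n]\|<\infty,\qquad \|w_n(1-e_{n-2})\|-\|\dot w_n\|\to0,
\end{equation}
where the dot denotes the image in $N$. The column $G=(g_n)$ is an isometry. For $w\in F$, let $\Lambda_0(w)\in N$ be the image of $G^*\diag(w_n)G=\sum g_nw_ng_n$.

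The matrix $GG^*=(g_mg_n)$ is tri-diagonal. The entries of its commutator with $\diag(w_n)$ lie in $B_X$ and tend to zero, so this commutator lies in $B_X\otimes\mathbb K$. Hence $\Lambda_0$ is a $*$-homomorphism. By (\ref{qc}), it is the quotient map on $Z'$. As $g_n=(1-e_{n-2})g_n$, (\ref{qc}) also gives
$$
\|\Lambda_0(w)\|\le\limsup_n\|\dot w_n\|
$$
for $w\in F_0$, and so for $w\in F$. If $w$ is a $*$-polynomial in $(y_n)$ and constants, the right-hand side is at most the norm in $\As Z$ of the same polynomial in $f$. Thus $\Lambda_0$ induces $\Lambda$. Finally, $\Lambda(f)=z\Lambda(f)\in R$.
\end{proof}

As a special case we get a form of Kasparov's technical theorem.

\begin{lem}\label{tech}
For any map $\psi:A\to N$, any separable subset of $R_\psi$ has a local unit $e\in R_\psi$ that commutes with $\psi(A)$.
\end{lem}
\begin{proof}
The subset lies in a separable $\psi(A)$-invariant $C^*$-subalgebra $D\subset R_\psi$. Let $f$ be a continuous approximate unit of $D$, quasicentral in $Z=C^*(1,\psi(A),D)$, and put $e=\Lambda(f)$. As $K_\psi f=0$, we have $e\in R_\psi$.
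\end{proof}

\section{Absorbing maps}

\begin{defn}\label{absorbing}
A map $\theta:A\to N$ is \emph{absorbing} if for any completely positive map $\rho:\widetilde A\to R$ and any separable subset $S\subset R_\theta$ there is $x\in R$ such that
\begin{itemize}
\item[(a1)] $x^*x=\rho(1)$ and $x^*\theta(a)x=\rho(a)$ for all $a\in A$;
\item[(a2)] $K_\theta x=0$ and $Sx=0$.
\end{itemize}
\end{defn}

Note that $\rho$ is not assumed to have a completely positive lift to $M(B_X)$. Recall that a $C^*$-algebra has the \emph{lifting property} if every cpc map from it to a quotient $C^*$-algebra has a cpc lift. This property passes to unitizations. By a theorem of Kirchberg, it holds for the full $C^*$-algebra $C^*(\mathbb F_\infty)$ of the free group on countably many generators; see \cite[Section 13.1]{BO}. We apply the construction of absorbing representations from \cite{Kasparov}, \cite{Th-abs} to a cover of $\widetilde A$ with this property.

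\begin{thm}\label{exist}
In both cases there is a map $\theta:A\to MB$ that is absorbing as a map to $N$. In the asymptotic case it can be chosen with $\|\theta(a)\|\le\|a\|$, and it can be chosen to be a $*$-homomorphism if $A$ has the lifting property.
\end{thm}
\begin{proof}
{\bf Construction of $\theta$.}
Let $p:C\to\widetilde A$ be a surjection, where $C$ is separable, unital and has the lifting property, e.g.\ $C=C^*(\mathbb F_\infty)$. Let $s:A\to C$ be a map with $p\circ s=\id$ and $\|s(a)\|\le\|a\|$. If $A$ has the lifting property, take $C=\widetilde A$ and $p=\id$.

Choose a sequence $(\rho_k)$ that is point-norm dense among the completely positive maps $C\to B$. Form the direct sum of the Stinespring representations on the Hilbert modules $C\otimes_{\rho_k}B$ and of some unital representation of $C$ on $\ell^2(B)$. By the stabilization theorem \cite{Kasparov}, the underlying module is isomorphic to $\ell^2(B)\cong B$. We obtain a unital $*$-homomorphism $\pi_0:C\to MB$ such that each $\rho_k$ has the form $b^*\pi_0(\cdot)b$ with $b\in B$. Using partitions of unity on $X$, we see that every completely positive map $C\to B_X$ is a pointwise limit of finite sums
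\begin{equation}\label{sums}
\textstyle\sum_ib_i^*\pi_0(\cdot)b_i,\qquad b_i\in B_X.
\end{equation}
Split $\mathbb N$ into infinite sets $\mathbb N_1,\mathbb N_2,\ldots$, and put
$$
\pi=\sum_nv_n\pi_0(\cdot)v_n^*,\qquad P_m=\sum_{n\in\mathbb N_m}v_nv_n^*,\qquad h=\sum_{m\ge1}2^{-m}P_m.
$$
Then $h$ commutes with $\pi(C)$. We set
$$
\theta(a)=\pi(s(a))+\chi(a)h,
$$
where the map $\chi:A\to\mathbb C$ is to be chosen so that
\begin{equation}\label{escape}
\lim_{\mathbb N_m\ni n\to\infty}\|yv_nb\|=0
\end{equation}
for all $m$, all $b\in B_X$ and all lifts $y\in M(B_X)$ of elements of $R_\theta$.

In the asymptotic case take $\chi=0$. Then $y\in C_b(\mathbb R_+;B)$, so $\|y(t)v_n\|\to0$ uniformly on compact sets, and (\ref{escape}) holds.

In the corona case it suffices to arrange that $yh\in B$, since $yv_n=2^myhv_n$ for $n\in\mathbb N_m$. Suppose that $\dim A\ge2$. Take selfadjoint $a_1,a_2\in A$ and bounded hermitian functionals $\omega_1,\omega_2$ with $\omega_i(a_j)=\delta_{ij}$. Put
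$$
\chi=\frac{2\omega_1|\omega_2|^2}{|\omega_1|^2+|\omega_2|^2},
$$
with $0/0=0$. Then $\chi(a_1)=\chi(a_2)=0$ and $\chi(a_1+a_2)=1$. Replace $s(a)$ by $s(a)-\chi(a)\bigl(s(a_1+a_2)-s(a_1)-s(a_2)\bigr)$. Now $h=\theta(a_1+a_2)-\theta(a_1)-\theta(a_2)$ is a defect, so $yh\in B$. If $A=\mathbb C$, take $\chi=\id$. Then $Q=\pi(s(1_A))$ is a projection and $\theta(1_A)-\theta(1_A)^2=h(1-2Q-h)$. The last factor is invertible, so again $yh\in B$.

{\bf Construction of $x$.}
Let $\rho$ and $S$ be as in Definition \ref{absorbing}. Lift $\rho\circ p$ to a completely positive map $\rho':C\to M(B_X)$. As in the proof of Lemma \ref{fold}, there are positive $g_m\in B_X$ with $\sum g_m^2=1$ strictly and $\rho'(c)-\sum g_m\rho'(c)g_m\in B_X$ for all $c\in C$. Let $c_1=1,c_2,\ldots$ be dense in $C$, and let $y_1,y_2,\ldots$ lift a dense sequence in $S$.

For each $m$, approximate $g_m\rho'(\cdot)g_m$ by a sum (\ref{sums}), and put $x_m=\sum_iv_{n_i}b_i$ with distinct $n_i\in\mathbb N_m$. Taking the $n_i$ large and using (\ref{escape}), we obtain $x_m\in P_mB_X$ with
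$$
\|x_m^*\pi(c_l)x_m-g_m\rho'(c_l)g_m\|<2^{-m},\qquad\|y_lx_m\|<2^{-m}\qquad(l\le m).
$$
The series $\sum x_m^*x_m$ is bounded and converges strictly. Since the $P_m$ are orthogonal and $\sum P_m=1$ strictly, it follows that $\sum x_m$ converges strictly. The series $\sum hx_m=\sum2^{-m}x_m$ and $\sum y_lx_m$ converge in norm. Therefore the image $x\in N$ of $\sum x_m$ satisfies
$$
x^*\pi(c)x=\rho(p(c))\quad(c\in C),\qquad hx=0,\qquad Sx=0.
$$
In particular, $x^*x\in R$, so $x\in R$, and (a1) holds. Moreover, $\pi(\Ker p)x=0$. So the space $\pi(C)x$ is annihilated by $h$ and by $\pi(\Ker p)$. It is $\theta(A)$-invariant, and $\theta$ acts on it additively and multiplicatively. Hence $K_\theta x=0$.
\end{proof}

\begin{lem}\label{sum}
If $\theta$ is absorbing and $\psi:A\to N$ is any map, then $\psi\oplus\theta$ is absorbing, with $M_2(B)$ in place of $B$. If $y\in R_{\psi\oplus\theta}$ then $y_{22}\in R_\theta$.
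\end{lem}
\begin{proof}
The algebra $K_{\psi\oplus\theta}$ consists of diagonal matrices, whose second entries run through $K_\theta$. This gives the last assertion. Given $\rho$ and $S$ for $\psi\oplus\theta$, let $T$ be the row $(v_1,v_2)$, and find $x$ for $\theta$, the map $T\rho(\cdot)T^*$ and the set $\{(y^*y)_{22}:y\in S\}$. Then $\binom{0}{x}T$ satisfies (a1) and (a2).
\end{proof}

\section{Classification up to unitary equivalence}

Let $H$ be a Hilbert module over a $C^*$-subalgebra $D\subset R$. We write $\mathcal L(H)$ and $\mathcal K(H)$ for the adjointable and the compact operators on $H$. By an \emph{embedding} of $H$ we mean a $D$-linear operator $V:H\to R$ with $V(\xi)^*V(\eta)=\langle\xi,\eta\rangle$. It induces an injective $*$-homomorphism
$$
j_V:\mathcal K(H)\to R,\qquad j_V(\xi\langle\eta,\cdot\rangle)=V(\xi)V(\eta)^*.
$$

\begin{lem}\label{embed}
Let $\theta$ be absorbing, let $D\subset R$ and $S\subset R_\theta$ be separable, and let $\sigma:A\to\mathcal L(H)$ be a $*$-homomorphism, where $H$ is a countably generated Hilbert $D$-module. Then there is an embedding $V$ such that
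$$
\theta(a)V(\xi)=V(\sigma(a)\xi),\qquad K_\theta V(\xi)=0,\qquad SV(\xi)=0
$$
for all $a\in A$, $\xi\in H$. In particular, $j_V$ takes values in $R_\theta$.
\end{lem}
\begin{proof}
Extend $\sigma$ unitally to $\widetilde A$, and put $\theta(a+\lambda1)=\theta(a)+\lambda1$. The extended $\theta$ is still additive and multiplicative modulo $K_\theta$. Take generators $\xi_n$ of $H$ with $\sum\|\xi_n\|<\infty$. Then
$$
\rho(a)=\sum_{m,n}v_m\langle\xi_m,\sigma(a)\xi_n\rangle v_n^*
$$
is a completely positive map $\widetilde A\to R$. Choose $x$ for $\rho$ and $S\cup S\theta(A)$, and put $x_n=xv_n$. As $K_\theta x=0$,
$$
(\theta(a)x_m)^*\theta(b)x_n=v_m^*\rho(a^*b)v_n=\langle\sigma(a)\xi_m,\sigma(b)\xi_n\rangle,\qquad a,b\in\widetilde A.
$$
Hence $\sigma(a)\xi_nd\mapsto\theta(a)x_nd$, where $a\in\widetilde A$ and $d\in D$, extends to an embedding. The required identities follow from (a2).
\end{proof}

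\begin{defn}
A map $\theta:A\to N$ is \emph{classifying} if $\varphi\mapsto\langle\varphi,\theta\rangle$ induces a bijection from the set $\mathcal P(\theta)/U_\theta$ of conjugacy classes onto $KK(A,R)$.
\end{defn}

We shall use the theorem of Dadarlat and Eilers \cite[Theorem 3.8]{DE} in the following form. Let $D$ be separable, let $H_0$ be a countably generated Hilbert $D$-module, and let $\sigma^\pm:A\to\mathcal L(H_0)$ be $*$-homomorphisms that agree modulo $\mathcal K(H_0)$ and define the zero element of $KK(A,D)$. Then there are a $*$-homomorphism $\sigma:A\to\mathcal L(\ell^2(D))$ and a continuous path of unitaries $u_\tau\in1+\mathcal K(H_0\oplus\ell^2(D))$ such that
\begin{equation}\label{DE}
\lim_{\tau\to\infty}\|u_\tau(\sigma^+\oplus\sigma)(a)-(\sigma^-\oplus\sigma)(a)u_\tau\|=0,\qquad a\in A.
\end{equation}
(To reduce to the case $H_0=\ell^2(D)$, add the zero representation on $\ell^2(D)$.)

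\begin{thm}\label{main}
Every absorbing map $\theta$ is classifying, and elements of $\mathcal P(\theta)$ with the same class are conjugate by a unitary in the identity component of $U_\theta$. In particular, in each of the two cases there is a map $\theta:A\to MB$ such that
$$
\mathcal P(\theta)/U_\theta\cong\begin{cases}E(A,B)&\text{in the asymptotic case,}\\ E(SA,B)&\text{in the corona case.}\end{cases}
$$
\end{thm}
\begin{proof}
The last assertion follows from the first, by Theorem \ref{exist} and Proposition \ref{known}. By (\ref{rules}), conjugate maps have the same class.

{\bf Claim 1.} Every element of $KK(A,R)$ has the form $\langle\varphi,\theta\rangle$.

Represent it by $*$-homomorphisms $\sigma^\pm:A\to\mathcal L(H)$ that agree modulo $\mathcal K(H)=D\otimes\mathbb K$, where $D\subset R$ is separable and $H=\ell^2(D)$. Apply Lemma \ref{embed} to $\sigma^-$, and put
$$
\varphi(a)=\theta(a)+j_V(\sigma^+(a)-\sigma^-(a)).
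$$
On $j_V(\mathcal K(H))$, the maps $\varphi$ and $\theta$ act as $\sigma^+$ and $\sigma^-$. So this algebra is a carrier, and $\langle\varphi,\theta\rangle=(j_V)_*[\sigma^+,\sigma^-]$.

It remains to see that $d\mapsto j_V(d\otimes e_{11})$ induces the same map on $KK(A,\cdot)$ as the inclusion $D\subset R$. The operator $(\xi,d)\mapsto\binom{V(\xi)}{d}$ induces a $*$-homomorphism $\mathcal K(H\oplus D)\to M_2(R)$. It sends $(d\otimes e_{11})\oplus0$ to $j_V(d\otimes e_{11})\oplus0$, and $0\oplus d$ to $0\oplus d$. These two copies of $D$ in $\mathcal K(H\oplus D)$ are homotopic by a rotation, which proves the claim.

{\bf Claim 2.} If $\langle\varphi,\theta\rangle=\langle\psi,\theta\rangle$ then $w\varphi w^*=\psi$ for some $w\in U_\theta$.

Let $D_0\subset R_\theta$ be a separable carrier of both $(\varphi,\theta)$ and $(\psi,\theta)$. By (\ref{rules}), the class of $(\varphi,\psi)$ in $KK(A,D_0)$ vanishes in $KK(A,D)$ for some separable $D$ with $D_0\subset D\subset R$. There it is represented by the left multiplications $\sigma^+(a)$, $\sigma^-(a)$ by $\varphi(a)$, $\psi(a)$ on the Hilbert $D$-module $H_0=\overline{D_0D}$. Take $\sigma$ and $u_\tau$ as in (\ref{DE}), and put $\Sigma^\pm=\sigma^\pm\oplus\sigma$.

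Apply Lemma \ref{embed} to $\sigma$ with $S=D_0$. As $D_0V(\eta)=0$, the formula $W(\xi\oplus\eta)=\xi+V(\eta)$ defines an embedding of $H_0\oplus\ell^2(D)$. For the same reason, $\varphi(a)$, $\psi(a)$ and $\theta(a)$ act on $V(\eta)$ in the same way. Therefore
$$
\varphi(a)W(\zeta)=W(\Sigma^+(a)\zeta),\qquad\psi(a)W(\zeta)=W(\Sigma^-(a)\zeta),\qquad K_\theta W(\zeta)=0
$$
for all $\zeta$. Also, $j_W(d\oplus0)=d$ for $d\in D_0$, so $j_W(\Sigma^+(a)-\Sigma^-(a))=\varphi(a)-\psi(a)$. The unitaries $w_\tau=1+j_W(u_\tau-1)$ lie in $U_\theta$, and
\begin{align*}
w_\tau\varphi(a)-\psi(a)w_\tau&=(w_\tau-1)\varphi(a)-\psi(a)(w_\tau-1)+\varphi(a)-\psi(a)\\
&=j_W\bigl(u_\tau\Sigma^+(a)-\Sigma^-(a)u_\tau\bigr)
\end{align*}
tends to zero. Apply Lemma \ref{fold} to $f(\tau)=w_\tau-1$, with $Z$ containing the images of $\varphi$, $\psi$ and $\theta$. In $\As Z$, the element $1+f$ is unitary and conjugates $\varphi$ to $\psi$, and $K_\theta f=fK_\theta=0$. So $w=1+\Lambda(f)$ is as required.

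{\bf Claim 3.} The unitary can be chosen in the identity component of $U_\theta$.

Let $D_1$ be a separable carrier of $(\varphi,\theta)$ containing $w-1$. Apply Lemma \ref{embed} to the zero representation on the Hilbert $D_1$-module $D_1$, with $S=D_1$, and define an embedding $W$ of $D_1\oplus D_1$ as in Claim 2. The unitary $w\oplus w^*$ is connected to $1$ through unitaries in $1+M_2(D_1)$. Hence
$$
u=1+j_W\bigl((w\oplus w^*)-1\bigr)=w\bigl(1+j_V(w^*-1)\bigr)
$$
is connected to $1$ in $U_\theta$. The image of $j_V$ is orthogonal to $\varphi(A)$, so $u\varphi u^*=w\varphi w^*=\psi$.
\end{proof}

By Claim 3, the conjugating unitary lifts to a unitary in $1+C_b(\mathbb R_+;B)$ in the asymptotic case, and to a unitary in $MB$ in the corona case. This gives the statement made in the Introduction. In the asymptotic case Claim 3 also shows that cycles $(\varphi,\theta)$ and $(\psi,\theta)$ with the same class are joined by a homotopy that keeps $\theta$ fixed. The corona case, applied to $SB$, describes $E(A,B)$ itself.

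For arbitrary cycles, one compact summand is enough (compare \cite{Th-E} for asymptotic homomorphisms on suspensions).

\begin{cor}
A cycle $(\varphi,\psi)$ has zero class if and only if there are a cpc map $\eta:A\to R$ and $u\in U_{\psi\oplus\eta}$ with $u(\varphi\oplus\eta)u^*=\psi\oplus\eta$.
\end{cor}
\begin{proof}
Sufficiency follows from (\ref{rules}). If the class is zero and $\theta$ is absorbing, then Lemma \ref{sum} and Theorem \ref{main} give $u\in U_{\psi\oplus\theta}$ conjugating $\varphi\oplus\theta$ to $\psi\oplus\theta$. Let $e\in R_\theta$ be a local unit for $((u-1)^*(u-1))_{22}$ that commutes with $\theta(A)$. Then $\eta=e\theta$ is cpc, since $\theta$ acts on $R_\theta$ as a $*$-homomorphism. The element $0\oplus(1-e)$ commutes with $\psi\oplus\theta$ and is orthogonal to the normal element $u-1$. So subtracting $0\oplus(1-e)\theta$ from both maps preserves the conjugacy, and $u\in U_{\psi\oplus\eta}$.
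\end{proof}

\section{Making the fixed map compact}

From now on we consider only the asymptotic case. A \emph{perturbation} of $\psi$ is a map $\delta$ with $\psi+\delta\in\mathcal P(\psi)$. A homotopy of perturbations, or a homotopy in $\mathcal P(\psi)$, is a homotopy of cycles in which $\psi$ stays fixed.

\begin{thm}\label{compact}
There is a compact map $\theta_c:A\to\As B$ such that $\varphi\mapsto\langle\varphi,\theta_c\rangle$ induces a bijection from the set of homotopy classes in $\mathcal P(\theta_c)$ onto $E(A,B)$.
\end{thm}
\begin{proof}
We work over $M_2(B)\cong B$, and cut down by an approximate unit as in \cite[Section 2]{M}. Take $\theta$ from Theorem \ref{exist} with $\|\theta(a)\|\le\|a\|$. Let $e=(e_t)$ be an increasing continuous approximate unit of $B$, quasicentral for $\theta(A)$. Put
$$
\Theta=\theta\oplus0,\qquad w=(1-e)\oplus0,\qquad\theta_c=(1-w)\Theta=e\theta\oplus0.
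$$
The map $\Theta$ is absorbing by Lemma \ref{sum}, and it commutes with $w$ in $N$. Call a perturbation $\delta$ of $\Theta$, or a homotopy of such, \emph{adapted} if $w\Theta(a)\delta(b)=0$ for all $a,b\in A$. In this case $\Theta$ and $\theta_c$ act on the smallest carrier in the same way, so $\delta$ is also a perturbation of $\theta_c$, with the same class.

{\bf Claim 1.} Every element of $E(A,B)$ is the class of an adapted perturbation, which is unique up to adapted homotopy.

Let $\delta$ be a perturbation of $\Theta$, with a lift $(\delta_t)$. Let $r:\mathbb R_+\to\mathbb R_+$ be continuous, with $r(t)\le t$ and $r(t)\to\infty$. As $\Theta$ does not depend on $t$, the family $\delta_{(1-\tau)t+\tau r(t)}$, $\tau\in[0,1]$, is a homotopy of perturbations of $\Theta$. Since $w_t\to0$ strictly and $A$ is separable, $\delta_{r(t)}$ is adapted when $r$ grows slowly enough. Existence now follows from Theorem \ref{main}.

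If $\delta$ itself is adapted then so is the homotopy above, because $\|w_tz\|^2\le\|z\|\,\|w_{t'}z\|$ for $t'\le t$ and $z\in M_2(B)$. By Theorem \ref{main}, two adapted perturbations with the same class are joined by a homotopy of perturbations of $\Theta$. Reparametrizing this homotopy by a slow $r$ makes it adapted, and its new endpoints are joined to the old ones by adapted homotopies.

{\bf Claim 2.} Every perturbation $\delta$ of $\theta_c$ is homotopic to an adapted one.

Put $D=R_{\theta_c}$. As $w$ commutes with $\theta_c(A)$, it acts on $D$ as a multiplier. Consider an irreducible representation of the unital $C^*$-subalgebra of $M(D)$ generated by $w$ and $\theta_c(A)$. It sends $w$ to a scalar $\lambda$, and $\theta_c$ to a $*$-homomorphism. The latter has norm at most $1-\lambda$, because $\theta_c(a)^*\theta_c(a)\le\|a\|^2(1-w)^2$. So it vanishes unless $\lambda=0$. Therefore
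\begin{equation}\label{ends}
w(1-w)\Theta(A)D=w\theta_c(A)D=0.
\end{equation}

If $T\in N$ is an isometry with $[T,\theta_c(a)]D=0$ for all $a$, then $T\delta T^*$ is a perturbation of $\theta_c$ with carrier $TDT^*$. The same holds over $IB$. Identify $B$ with $B\otimes\mathcal K(L^2(\mathbb R_+))$. The right shifts form a strictly continuous path of isometries $S_\tau\in MB$, $\tau\in[0,1]$, with $S_0=1$, and there is an isometry $S'\in MB$ with $S_1^*S'=0$. We use first the path $1\oplus S_\tau$, which commutes with $\theta_c$, and then the path
$$
T_\tau=\begin{pmatrix}(1-\tau(1-e))^{1/2}&0\\ S'(\tau(1-e))^{1/2}&S_1\end{pmatrix},\qquad\tau\in[0,1].
$$
For the latter,
$$
[T_\tau,\theta_c(a)]=\begin{pmatrix}0&0\\ \tau^{1/2}S'&0\end{pmatrix}w^{1/2}(1-w)\Theta(a),\qquad w\Theta(a)T_1=w(1-w)^{1/2}\Theta(a).
$$
By (\ref{ends}) and functional calculus, both expressions annihilate $D$. Thus $\delta$ is homotopic to $T_1\delta T_1^*$, and $\Theta$ acts on the carrier $T_1DT_1^*$ in the same way as $\theta_c$. So $T_1\delta T_1^*$ is an adapted perturbation of $\Theta$.

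The two claims and homotopy invariance of the class prove the theorem.
\end{proof}

\section{Necessity of multipliers and of deficiency}\label{limits}

Theorems \ref{main} and \ref{compact} cannot be merged into one.

\begin{prop}
For $A=C_0(0,1]$ and $B=\mathbb K$, no compact map is classifying.
\end{prop}
\begin{proof}
Let $\theta$ be compact, with a lift $(\theta_t)$, and let $(z_t)$ lift a local unit for $\theta(A)$. Let $a_0\in A$ be the identity function, and let $d_n$ be the number of singular values of $\theta_n(a_0)$ exceeding $\frac12$. Choose projections $p_n$ of rank $d_n+1$ with $\|z_tp_n\|<\frac1n$ for $|t-n|\le\frac12$. Put
$$
y_t=\sum_{n\ge1}\max(0,1-2|t-n|)\,p_n,\qquad\varphi(f)=\theta(f)+f(y)\quad(f\in A).
$$
As $y$ is orthogonal to $\theta(A)$ in $\As\mathbb K$, the pair $(\varphi,\theta)$ is a cycle with carrier $C^*(y)$. The $(d_n+1)$-st singular value of $\varphi_n(a_0)$ is at least $1-o(1)$, while that of $\theta_n(a_0)$ is at most $\frac12$. So $\varphi$ and $\theta$ are not conjugate, although $E(A,\mathbb K)=0$.
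\end{proof}

The deficiency cannot be removed either.

\begin{thm}\label{LP}
For a contractible separable $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ has the lifting property;
\item for every separable stable $B$, some $*$-homomorphism $A\to MB$ is classifying;
\item for every separable stable $B$, there is a classifying map whose lift $\theta_t:A\to MB$ has defects tending to zero in norm as $t\to\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorems \ref{exist} and \ref{main} give (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Assume (3), and fix $B$ and $\theta$. Note that $R_\theta=R=\As B$.

{\bf Claim 1.} Every cpc map $\rho:A\to R$ has the form $y^*\theta(\cdot)y$ for a contraction $y\in R$.

Extend $\rho$ unitally to $\widetilde A$, and compress the extension by a local unit for $\rho(A)$. This gives a cpc extension $\widetilde A\to R$. Let $\theta'$ be an absorbing map. Then $\rho=x^*\theta'(\cdot)x$ for a contraction $x\in R$ with $xx^*\in R_{\theta'}$. By Lemma \ref{tech}, there is a local unit $e'\in R_{\theta'}$ for $xx^*$ commuting with $\theta'(A)$, and a local unit $e\in R$ for $e'$ commuting with $\theta(A)$. The formula
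$$
\Gamma(f\otimes a)=f(1-e)\theta(a)+f(e')\theta'(a),\qquad f\in C_0(0,1],\ a\in A,
$$
is a sum of two orthogonal $*$-homomorphisms $C_0((0,1];A)\to M(R)$, so it defines a $*$-homomorphism. It agrees with $\theta\circ\ev_1$ modulo $R$, and $x^*\Gamma(\cdot)x=\rho\circ\ev_1$.

As $A$ is contractible, there is a $*$-homomorphism $\lambda:A\to C_0((0,1];A)$ with $\ev_1\circ\lambda=\id$. The map $\delta=\Gamma\circ\lambda-\theta$, computed in $M(R)$, takes values in $R$. So $\varphi=\theta+\delta$ lies in $\mathcal P(\theta)$, and $x^*\varphi(\cdot)x=\rho$. Since $E(A,B)=0$ and $\theta$ is classifying, $\varphi=u\theta u^*$ for a unitary $u$. Take $y=u^*x$.

{\bf Claim 2.} If $(\rho_t)$ lifts a cpc map $A\to R$, then there are cpc maps $\rho'_t:A\to B$ with $\|\rho_t(a)-\rho'_t(a)\|\to0$ for all $a\in A$.

Fix a dense sequence $(a_i)$ in $A$, and for maps $\sigma,\sigma':A\to B$ put
$$
d(\sigma,\sigma')=\sum_i2^{-i}\min(1,\|\sigma(a_i)-\sigma'(a_i)\|).
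$$
Let $\mathcal C_T$ be the set of all maps $b^*\theta_t(\cdot)b$ with $t\ge T$, $b\in B$, $\|b\|\le1$. These sets are equicontinuous and decrease with $T$. By Claim 1,
\begin{equation}\label{near}
d(\rho_t,\mathcal C_t)\to0
\end{equation}
for every $(\rho_t)$ as in the statement. Any sequence $\sigma_n\in\mathcal C_n$ defines a cpc map $A\to\ell^\infty(B)/c_0(B)$, as it is a compression of a $*$-homomorphism into $\ell^\infty(MB)/c_0(MB)$.

For each $\varepsilon>0$ there is $T(\varepsilon)$ such that $d(\sigma,\mathcal C_{T'})<\varepsilon$ for all $\sigma\in\mathcal C_{T(\varepsilon)}$ and all $T'$. Otherwise there are $\sigma_n\in\mathcal C_n$ and numbers $T_n$, with $T_{n+1}\ge T_n+1$, such that $d(\sigma_n,\mathcal C_{T_n})\ge\varepsilon$. The piecewise linear family with value $\sigma_n$ at $t=T_n$ then lifts a cpc map $A\to R$ and violates (\ref{near}).

Starting from any $\sigma_0\in\mathcal C_{T(\varepsilon/2)}$, we can now choose inductively $\sigma_k\in\mathcal C_k\cap\mathcal C_{T(\varepsilon/2^{k+1})}$ with $d(\sigma_{k-1},\sigma_k)<\varepsilon/2^k$. This sequence converges pointwise to a cpc map within distance $\varepsilon$ of $\sigma_0$. Together with (\ref{near}), this proves the claim.

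Now let $\sigma:A\to Z/J$ be a cpc map into a quotient. We may assume that $Z$ is separable, and we take $B=Z\otimes\mathbb K$, with $Z$ as a corner. Let $(w_t)$ be a continuous approximate unit of $J$. The cpc map $z\mapsto(1-w_t)z(1-w_t)$ from $Z$ to $\As B$ vanishes on $J$. So, for any map $\sigma':A\to Z$ lifting $\sigma$, Claim 2 applies to $\rho_t=(1-w_t)\sigma'(\cdot)(1-w_t)$. Each $\rho_t$ lifts $\sigma$. Compressing $\rho'_t$ to $Z$, we see that $\sigma$ is a pointwise limit of maps with cpc lifts. For separable $A$, the set of such maps is point-norm closed \cite[Theorem 6]{Arveson}. Hence $\sigma$ has a cpc lift.
\end{proof}

\begin{remark}
The algebra $C^*_r(\mathbb F_2)$ has a non-invertible extension by $\mathbb K$ \cite{HT}, so it does not have the lifting property. It is a cpc retract of its cone, so this cone fails (1)--(3). The implication (1)$\Rightarrow$(2) holds for all separable $A$. We do not know whether its converse does.
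\end{remark}

\section{Full surjections}

Let $p:C\to A$ be a surjection of separable $C^*$-algebras, with kernel $J$ and a section $s$. Following \cite{M}, let $EN(C,J;B)$ be the monoid of homotopy classes of pairs of $*$-homomorphisms $\psi^\pm:C\to\As B$ that agree on $J$. The defects of $s$ lie in $J$, so $(\psi^+\circ s,\psi^-\circ s)$ is a compact cycle. Taking its class gives a map
$$
\gamma_C:EN(C,J;B)\to E(A,B).
$$
The surjection is \emph{full} if $\gamma_C$ is bijective for all separable stable $B$. It is shown in \cite[Section 7]{M} that the cone and the universal extension are full. It turns out that fullness depends on $C$ alone.

\begin{thm}
\begin{enumerate}
\item The map $EN(C,J;B)\to E(A,B)\oplus E(C,B)$ with components $\gamma_C$ and $(\psi^+,\psi^-)\mapsto[\psi^-]$ is bijective for all $B$ if and only if $C$ is homotopy symmetric.
\item The surjection $p$ is full if and only if $[[C,C\otimes\mathbb K]]=0$.
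\end{enumerate}
\end{thm}
\begin{proof}
Let $T=C*_JC$ be the universal $C^*$-algebra generated by two copies $\iota^\pm(C)$ of $C$ that agree on $J$. Then $EN(C,J;B)=[[T,B]]$. The fold map $\nabla:T\to C$ is injective on $J$, which is an ideal in $T$ with quotient $A*A$. The ideal $\Ker\nabla$ is generated by the elements $\iota^+(c)-\iota^-(c)$ and meets $J$ trivially, so it is mapped isomorphically onto $qA\subset A*A$. We obtain an extension
$$
0\to qA\to T\to C\to0,
$$
split by $\iota^-$. The pair $(\iota^+\circ s,\iota^-\circ s)$ acts on $qA$ as the universal quasihomomorphism. Therefore the map in (1) is the composition
$$
[[T,B]]\to E(T,B)\cong E(qA,B)\oplus E(C,B)\cong E(A,B)\oplus E(C,B).
$$

If it is bijective then $[[T,B]]$ is a group, and so is its retract $[[C,B]]$. Conversely, let $C$ be homotopy symmetric. The sum of $(\psi^+,\psi^-)$ and $(\psi^-,\psi^+)$ is homotopic to $(\psi,\psi)$, where $\psi=\psi^+\oplus\psi^-$, because rotating the second map does not change it on $J$. If $\eta$ is inverse to $\psi$ in $[[C,B]]$, then $(\eta,\eta)$ is inverse to $(\psi,\psi)$. So $[[T,B]]$ is a group for every $B$, and $[[T,B]]\cong E(T,B)$ by \cite{DL}. This proves (1).

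If $[[C,C\otimes\mathbb K]]=0$ then $C$ is homotopy symmetric and $E(C,B)=0$, so $p$ is full by (1). Conversely, $\gamma_C(\psi,\psi)=0$ for every asymptotic homomorphism $\psi$ from $C$ to $C\otimes\mathbb K$. If $p$ is full, it follows that $(\psi,\psi)$, and hence $\psi$, is null-homotopic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arveson} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. {\bf 44} (1977), 329--355.

\bibitem{BO} N. P. Brown, N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. {\bf 88}, Amer. Math. Soc., 2008.

\bibitem{CH} A. Connes, N. Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 311} (1990), 101--106.

\bibitem{Cuntz} J. Cuntz, \emph{A new look at $KK$-theory}, $K$-Theory {\bf 1} (1987), 31--51.

\bibitem{DE} M. Dadarlat, S. Eilers, \emph{Asymptotic unitary equivalence in $KK$-theory}, $K$-Theory {\bf 23} (2001), 305--322.

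\bibitem{DL} M. Dadarlat, T. A. Loring, \emph{$K$-homology, asymptotic representations, and unsuspended $E$-theory}, J. Funct. Anal. {\bf 126} (1994), 367--382.

\bibitem{HT} U. Haagerup, S. Thorbj{\o}rnsen, \emph{A new application of random matrices: $\operatorname{Ext}(C^*_{\rm red}(F_2))$ is not a group}, Ann. of Math. {\bf 162} (2005), 711--775.

\bibitem{Higson} N. Higson, \emph{Algebraic $K$-theory of stable $C^*$-algebras}, Adv. Math. {\bf 67} (1988), 1--140.

\bibitem{Kasparov} G. G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory {\bf 4} (1980), 133--150.

\bibitem{Lin} H. Lin, \emph{Stable approximate unitary equivalence of homomorphisms}, J. Operator Theory {\bf 47} (2002), 343--378.

\bibitem{M} V. Manuilov, \emph{A $KK$-like picture for $E$-theory of $C^*$-algebras}, arXiv:1703.10781.

\bibitem{MT} V. Manuilov, K. Thomsen, \emph{$E$-theory is a special case of $KK$-theory}, Proc. London Math. Soc. {\bf 88} (2004), 455--478.

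\bibitem{Michael} E. Michael, \emph{Continuous selections. I}, Ann. of Math. {\bf 63} (1956), 361--382.

\bibitem{Shulman} T. Shulman, \emph{The $C^*$-algebras $qA\otimes\mathcal K$ and $S^2A\otimes\mathcal K$ are asymptotically equivalent}, J. Operator Theory {\bf 63} (2010), 85--100.

\bibitem{Szabo} G. Szab\'o, \emph{The uniqueness theorem for Kasparov theory}, arXiv:2601.23029.

\bibitem{Th-abs} K. Thomsen, \emph{On absorbing extensions}, Proc. Amer. Math. Soc. {\bf 129} (2001), 1409--1417.

\bibitem{Th-E} K. Thomsen, \emph{Homotopy invariance in $E$-theory}, Homology Homotopy Appl. {\bf 8} (2006), no. 2, 29--49.

\end{thebibliography}

\end{document}
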